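\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newcommand{\W}{\mathcal W}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\PP}{\mathbb P}
\newcommand{\tM}{\widetilde M}
\newcommand{\loc}{\mathrm{loc}}

\newtheorem{theo}{\sc Theorem}
\newtheorem{prop}[theo]{\sc Proposition}
\newtheorem{lemma}[theo]{\sc Lemma}
\newtheorem{cor}[theo]{\sc Corollary}
\theoremstyle{definition}
\newtheorem{rema}[theo]{\sc Remark}
\numberwithin{equation}{section}

\begin{document}
\title{A short proof of the Butler--Xu rigidity theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a smooth volume-preserving diffeomorphism that is $C^2$-close to the time-1 map of the geodesic flow of a closed hyperbolic manifold of dimension at least three. Butler and Xu proved that if $f$ has only one stable and one unstable Lyapunov exponent, then $f$ is the time-1 map of a smooth volume-preserving flow which is smoothly orbit equivalent to the geodesic flow. We give a short proof. Instead of studying the center holonomies of $f$, we zoom in on the leaf conjugacy at a point of differentiability. The flow and the orbit equivalence are then given by explicit formulas. The classification of quasiconformal Anosov flows is not needed.
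\end{abstract}
\maketitle

\section{Introduction}

Behind Mostow's rigidity theorem \cite{Mo} lies a simple principle. A homeomorphism intertwining two conformal expanding systems is quasiconformal, so it has points of differentiability, and the dynamics spreads this regularity everywhere. Quasiconformality has since become a source of rigidity in smooth dynamics as well. Work of Kanai \cite{Kan}, Sadovskaya \cite{S05} and Fang \cite{F07,F14} led to a classification of volume-preserving uniformly quasiconformal Anosov flows, and Butler \cite{Bu1} derived uniform quasiconformality of certain geodesic flows from equality of Lyapunov exponents. Butler and Xu \cite{BX} then found a rigidity theorem in which the flow appears only in the conclusion. We show here that their theorem has a short proof based on Mostow's principle.

Let $X$ be a closed connected Riemannian manifold of constant negative curvature with $\dim X=n+1\ge 3$, and let $\psi_t$ be the geodesic flow on $M=T^1X$. A diffeomorphism $f$ that is $C^1$-close to $\psi_1$ has a partially hyperbolic splitting $TM=E^s\oplus E^c\oplus E^u$. If $f$ preserves a smooth positive volume $m$ of total mass one, its \emph{extremal Lyapunov exponents} on $E^*$, for $*\in\{s,u\}$, are
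\begin{align*}
\lambda^*_+(f)&=\lim_{k\to\infty}\frac1k\int_M\log\|Df^k|_{E^*}\|\,dm,\\
\lambda^*_-(f)&=\lim_{k\to\infty}\frac1k\int_M\log\|(Df^k|_{E^*})^{-1}\|^{-1}\,dm.
\end{align*}

\begin{theo}[{Butler--Xu \cite[Theorem 1]{BX}}]\label{thm:main}
There is a $C^2$-neighborhood $\mathcal U$ of $\psi_1$ with the following property. Let $f\in\mathcal U$ be a $C^\infty$ diffeomorphism preserving a smooth volume $m$, with $\lambda^u_+(f)=\lambda^u_-(f)$ and $\lambda^s_+(f)=\lambda^s_-(f)$. Then $f=\varphi_1$ for a $C^\infty$ flow $\varphi_t$ preserving $m$, and a $C^\infty$ diffeomorphism of $M$ carries the oriented orbits of $\varphi_t$ to those of $\psi_t$.
\end{theo}

As in \cite{BX}, there are two steps: equal exponents imply uniform quasiconformality, and uniform quasiconformality implies rigidity. Most of \cite{BX} is devoted to the second step. Butler and Xu prove that the center foliation is absolutely continuous and construct an invariant measure on pairs of points in a common center leaf. With this measure they show that the derivative of the center holonomy commutes with the stable and unstable holonomies. They then build a continuous conformal structure invariant under all three, and deduce that the foliations are smooth. The orbit equivalence comes from Fang's classification.

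We use none of these constructions. Structural stability already gives a continuous map $\xi$ which assigns to each center leaf in the universal cover the two endpoints of a geodesic. The forward endpoint is a quasiconformal function on each unstable leaf. Zooming in at a recurrent point of differentiability shows that it is linear in suitable charts (Lemma \ref{lem:linear}), and smoothness of $\xi$ follows. The generator $Z$ of the flow is then, up to a constant, the solution of
\[
\iota_Zm=\xi^*\Omega,
\]
where $\Omega$ is the invariant volume form on the space of geodesics. The orbit equivalence is nearest point projection to the geodesic $\xi(x)$. For the first step we keep the invariance principle of \cite{ASV}, and conclude by a single compactness argument. The price of this approach is that it needs a model to compare with. We do not reprove the results of \cite{BX} on compact center foliations or on perturbations of general Anosov flows.

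Several ideas are borrowed. From \cite{BX} we take the use of Sadovskaya's charts, the annulus estimate in Lemma \ref{lem:qc} (applied there to holonomy maps), the argument that the time function in Section \ref{sec:flow} is constant, and the idea of combining the invariance principle with the rotations produced by $su$-loops \cite{BK}. Zooming in at a point of differentiability is classical for M\"obius groups; see Tukia \cite{Tu}. Conjugacies and orbit equivalences of Anosov systems have been studied through quasiconformality in \cite{KS03}, \cite{F14} and \cite[Section 8]{Bu2}. Smoothness of leaf conjugacies to toral automorphisms is proved in \cite{GKS}, where a smooth center foliation is a hypothesis. The passage from an invariant center vector field to smoothness follows \cite{AVW,BX}, and closing up $su$-paths by a topological argument is familiar from stable accessibility \cite{GPS,KK}.

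Section \ref{sec:statements} states the two steps as Theorems \ref{thm:rigid} and \ref{thm:qc}. In Sections \ref{sec:qc}, \ref{sec:linear} and \ref{sec:smooth} we show that $\xi$ is quasiconformal along leaves, linear in charts, and smooth. Section \ref{sec:flow} proves Theorem \ref{thm:rigid}. Section \ref{sec:exponents} proves Theorem \ref{thm:qc}, independently of Sections \ref{sec:qc}--\ref{sec:flow}, and deduces Theorem \ref{thm:main}.

\section{Statement of Results}\label{sec:statements}

Let $-a^2$ be the curvature of $X$, with $a>0$. Write $X=\Gamma\backslash\HH$ with $\HH$ simply connected, put $\tM=T^1\HH$, and let $\pi:\tM\to\HH$ be the foot point projection. We use the Sasaki metric on $M$ and $\tM$. Bundles and foliations of $\psi_1$ carry the subscript $0$. The map $D\pi$ identifies $E^u_{0,v}$ with $v^\perp$, multiplying lengths by a constant, and turns $D\psi_t|_{E^u_0}$ into $e^{at}$ times parallel transport. In particular $D\psi_t|_{E^u_0}$ is conformal.

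Throughout, $f$ is a $C^\infty$ diffeomorphism of $M$ that is $C^1$-close to $\psi_1$. The flip $v\mapsto-v$ conjugates $\psi_1^{-1}$ to $\psi_1$. Hence each statement below about unstable objects has a stable counterpart, which we use without further proof.

The \emph{distortion} of a linear isomorphism $A$ is $K(A)=\|A\|\,\|A^{-1}\|$. We write $A^k_x=Df^k|_{E^u_x}$. We call $f$ \emph{uniformly quasiconformal} if the distortions of $A^k_x$ and of $Df^k|_{E^s_x}$ are bounded over all $x\in M$ and $k\ge0$.

\begin{theo}\label{thm:rigid}
If $f$ is sufficiently $C^1$-close to $\psi_1$, preserves a smooth volume $m$, and is uniformly quasiconformal, then the conclusion of Theorem \ref{thm:main} holds.
\end{theo}

\begin{theo}\label{thm:qc}
If $f$ is sufficiently $C^2$-close to $\psi_1$, preserves a smooth volume $m$, and has $\lambda^u_+(f)=\lambda^u_-(f)$, then $K(A^k_x)\le2$ for all $x\in M$ and $k\ge0$.
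\end{theo}

Neither neighborhood depends on $m$. We will use the following standard facts on partial hyperbolicity. Here ``uniformly $C^\infty$'' means that leafwise derivatives of all orders exist and vary continuously with the point of $M$.

\begin{prop}[{\cite[\S\S6--7]{HPS}, \cite{PSW}, \cite{BP}}]\label{prop:HPS}
For $f$ sufficiently $C^1$-close to $\psi_1$, the following hold.
\begin{enumerate}
\item There are invariant foliations $\W^s,\W^u,\W^c,\W^{cs},\W^{cu}$ tangent to $E^s$, $E^u$, $E^c$, $E^{cs}=E^c\oplus E^s$, $E^{cu}=E^c\oplus E^u$. For $*\in\{s,u\}$, the foliations $\W^c$ and $\W^*$ subfoliate $\W^{c*}$, and $\W^*$ has uniformly $C^\infty$ leaves. The bundles, and the local leaves $\W^*_{\loc}(x)$ as $C^1$ discs, depend continuously on $(f,x)$.
\item There is a homeomorphism $h$ of $M$ carrying the leaves of $\W^c$ onto the orbits of $\psi_t$. It tends uniformly to the identity as $f\to\psi_1$.
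\item If $\sup_{k\in\Z}\|Df^k|_{E^c}\|<\infty$, then $f$ is $r$-normally hyperbolic for every $r$, and $\W^{cs}$, $\W^{cu}$ have uniformly $C^\infty$ leaves.
\item A set of full volume in $M$ has full leaf volume in $\W^u(x)$ for almost every $x$.
\end{enumerate}
\end{prop}

The other results that we quote are stated where they are used. In Sections \ref{sec:qc}--\ref{sec:flow} we assume the hypotheses of Theorem \ref{thm:rigid}.

\section{Quasiconformality of the boundary maps}\label{sec:qc}

\subsection{The boundary maps}
Let $S=\partial\HH$ be the sphere at infinity. For $v\in\tM$ let $v^-,v^+\in S$ be the backward and forward endpoints of its geodesic. Lift $h$ and $f$ to the maps of $\tM$ that are uniformly close to the identity and to $\psi_1$ respectively. The lifts commute with $\Gamma$, and we denote them by the same letters. Define continuous $\Gamma$-equivariant maps
\[
\xi^\pm(x)=h(x)^\pm,\qquad \xi=(\xi^-,\xi^+):\tM\to(S\times S)\setminus\text{diagonal}.
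\]
The fibers of $\xi$ are the center leaves.

The homeomorphism $hfh^{-1}$ of $\tM$ permutes the orbits of $\psi_t$ and is uniformly close to $\psi_1$. Distinct orbits in $\tM$ do not stay close to each other, so it fixes each orbit. Thus
\begin{equation}\label{eq:tau}
h(fx)=\psi_{\tau(x)}(h(x))\quad\text{and}\quad\xi\circ f=\xi,
\end{equation}
where $\tau$ is $\Gamma$-invariant and uniformly close to $1$.

\begin{lemma}\label{lem:xi}
The map $\xi^+$ is constant on leaves of $\W^{cs}$ and injective on leaves of $\W^u$. The map $\xi^-$ is constant on leaves of $\W^{cu}$ and injective on leaves of $\W^s$.
\end{lemma}

\begin{proof}
If $y\in\W^s(x)$, then $d(h(f^kx),h(f^ky))\to0$ as $k\to\infty$. By \eqref{eq:tau} the rays of $h(x)$ and $h(y)$ are asymptotic. So $\xi^+$ is constant along $\W^s$ as well as $\W^c$, and hence along $\W^{cs}$. Likewise $\xi^-$ is constant along $\W^{cu}$.

Suppose $y\in\W^u(x)$ and $\xi^+(y)=\xi^+(x)$. Then $\xi(y)=\xi(x)$. The points $h(f^{-k}x)$ and $h(f^{-k}y)$ lie on one orbit in $\tM$ and approach each other, so the length of the orbit segment between them tends to zero. Since $h^{-1}$ is uniformly continuous, for large $k$ the point $f^{-k}y$ lies in the local center leaf of $f^{-k}x$. It also lies in the local unstable leaf, so $y=x$. The argument for $\xi^-$ is symmetric.
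\end{proof}

\subsection{Quasiconformality in linearizing charts}
We read $\xi^+:\W^u(x)\to S$ in charts that make the dynamics linear on both sides. On the source we use the following result.

\begin{prop}[{\cite[Proposition 4.1]{S05}}]\label{prop:charts}
If $f$ is uniformly quasiconformal, there are $C^\infty$ diffeomorphisms $\Phi_x:E^u_x\to\W^u(x)$, depending continuously on $x\in M$ in the $C^\infty$ topology, with $\Phi_x(0)=x$, $D_0\Phi_x=\mathrm{Id}$ and $f\circ\Phi_x=\Phi_{fx}\circ A^1_x$.
\end{prop}

On the target we use stereographic projection. Given $v\in\tM$, take an upper half-space model with $v^-=\infty$. Then $\W^u_0(v)$ consists of the downward unit vectors along a horizontal plane. For $\zeta\in\R^n=S\setminus\{v^-\}$, regard $\zeta-v^+$ as a tangent vector to this plane at $\pi(v)$, and hence as an element $P_v(\zeta)$ of $E^u_{0,v}$. Two such models differ by a similarity, so
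\[
P_v:S\setminus\{v^-\}\to E^u_{0,v}
\]
is a well-defined diffeomorphism, smooth in $v$ and equivariant under isometries. The flow moves the plane vertically, so $P_{\psi_tv}=D\psi_t\circ P_v$. If $v$ and $v'$ have the same backward endpoint, then $P_{v'}P_v^{-1}$ is a similarity.

By Lemma \ref{lem:xi}, $\xi^+$ omits the value $\xi^-(x)$ on $\W^u(x)$, and
\begin{equation}\label{eq:F}
F_x=P_{h(x)}\circ\xi^+\circ\Phi_x:E^u_x\to E^u_{0,h(x)}
\end{equation}
is injective, with $F_x(0)=0$. The vector $F_x(w)$ is jointly continuous in $(x,w)$. By equivariance $F_x$ is defined for $x$ in the compact manifold $M$. From \eqref{eq:tau} we get
\begin{equation}\label{eq:conj}
F_{f^kx}\circ A^k_x=B^k_x\circ F_x,
\end{equation}
where $B^k_x$ is the restriction of $D\psi_t$ to $E^u_{0,h(x)}$ for $t=\tau(x)+\dots+\tau(f^{k-1}x)$. All we need to know about $B^k_x$ is that it is linear and conformal.

A continuous injection $F$ of a domain in $\R^n$ into $\R^n$ is \emph{quasiconformal} if its linear dilatation
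\[
\limsup_{r\to0}\frac{\max_{|w-q|=r}|F(w)-F(q)|}{\min_{|w-q|=r}|F(w)-F(q)|}
\]
is a bounded function of $q$. The following classical theorem is the reason for assuming $\dim X\ge3$.

\begin{prop}[{\cite[\S\S32--34]{V}}]\label{prop:ae}
If $n\ge2$, a quasiconformal map is differentiable, with invertible derivative, at almost every point.
\end{prop}

\begin{lemma}\label{lem:qc}
Each $F_x$ is quasiconformal on a ball about $0$. Consequently, on every unstable leaf, almost every point $y$ has the property that $F_y$ is differentiable at $0$ with invertible derivative.
\end{lemma}

\begin{proof}
Let $K$ bound the distortion of all $A^k_x$, and let $\Lambda=\max_x\|A^1_x\|$. By compactness there are $c,C>0$ with
\[
c\le|F_y(w)|\le C\qquad\text{whenever }y\in M\text{ and }(2K)^{-1}\le|w|\le2\Lambda.
\]
Given $y\in M$ and $0<r<1$, take the least $k\geq 0$ with $r\|A^k_y\|\ge1$. Then $r\|A^k_y\|\le\Lambda$, so $A^k_y$ maps the annulus $r/2\le|w|\le2r$ into the annulus above. Since $B^k_y$ is conformal, \eqref{eq:conj} gives
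\begin{equation}\label{eq:annulus}
|F_y(w)|\le(C/c)\,|F_y(w')|\qquad\text{whenever }|w|,|w'|\in[r/2,2r].
\end{equation}

Choose a ball about $0$ in $E^u_x$ on which $D\Phi_x$ and its inverse have norm less than $2$. For $q$ in this ball and $y=\Phi_x(q)$, we have
\[
F_x=(P_{h(x)}P_{h(y)}^{-1})\circ F_y\circ(\Phi_y^{-1}\Phi_x).
\]
The left factor is a similarity. For small $r$, the right factor maps the sphere of radius $r$ about $q$ into the annulus in \eqref{eq:annulus}. So the linear dilatation of $F_x$ at $q$ is at most $C/c$. The factorization also shows that $F_x$ has an invertible derivative at $q$ exactly when $F_y$ has one at $0$. Proposition \ref{prop:ae} now gives the second assertion.
\end{proof}

\section{Linearity of the boundary maps}\label{sec:linear}

The next lemma is the heart of the proof.

\begin{lemma}\label{lem:linear}
For every $x\in M$ the map $F_x$ is a linear isomorphism.
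\end{lemma}

\begin{proof}
Suppose first that $x$ is forward recurrent and that $F_x$ has an invertible derivative $L$ at $0$. Thus $|F_x(w)-Lw|=o(|Lw|)$ as $w\to0$. Put $L_k=B^k_xL(A^k_x)^{-1}$. By \eqref{eq:conj} we have $F_{f^kx}=B^k_xF_x(A^k_x)^{-1}$. Since $\|(A^k_x)^{-1}\|\to0$ and $B^k_x$ is conformal,
\begin{equation}\label{eq:zoom}
|F_{f^kx}(w)-L_kw|\le\varepsilon_k|L_kw|,
\end{equation}
where $\varepsilon_k\to0$ uniformly for $w$ of bounded norm.

Trivialize $E^u$ near $x$ and $E^u_0$ near $h(x)$, and let $k\to\infty$ along a sequence with $f^kx\to x$. For each $w$ we have $F_{f^kx}(w)\to F_x(w)$. By \eqref{eq:zoom} the vectors $L_kw$ are bounded, and then by \eqref{eq:zoom} again they converge to $F_x(w)$. So $F_x$ is a pointwise limit of linear maps, and is linear.

Points $x$ of this kind are dense, by Poincar\'e recurrence, Proposition \ref{prop:HPS}(4) and Lemma \ref{lem:qc}. By continuity every $F_x$ is linear. It is invertible because it is injective.
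\end{proof}

On $\W^u(x)$ we have $\xi^+=P_{h(x)}^{-1}\circ F_x\circ\Phi_x^{-1}$. All three factors are now $C^\infty$ diffeomorphisms depending continuously on $x$ in the $C^\infty$ topology. This proves the following.

\begin{cor}\label{cor:leafwise}
The map $\xi^+$ is uniformly $C^\infty$ along $\W^u$, with invertible leafwise derivative. The same holds for $\xi^-$ along $\W^s$.
\end{cor}

\section{Higher regularity of the boundary maps}\label{sec:smooth}

So far the leaves of $\W^{cs}$ and $\W^{cu}$ are only known to be finitely differentiable. We therefore prove first that $\xi$ is $C^1$, and use this to control $Df$ on $E^c$.

\begin{lemma}\label{lem:C1}
The map $\xi$ is a $C^1$ submersion with $\ker D\xi=E^c$.
\end{lemma}

\begin{proof}
Let $\Pi_x$ be the projection onto $E^u_x$ along $E^{cs}_x$. For $y$ near $x$ let $z$ be the point of $\W^u_{\loc}(x)\cap\W^{cs}_{\loc}(y)$. Work in a smooth chart and let $y\to x$. By continuity of the bundles, $z-x$ is within $o(|z-x|)$ of $E^u_x$, and $y-z$ is within $o(|y-z|)$ of $E^{cs}_x$. Hence $z-x=\Pi_x(y-x)+o(|y-x|)$. Since $\xi^+(y)=\xi^+(z)$, the map $\xi^+$ is differentiable at $x$, with
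\[
D_x\xi^+=D_x(\xi^+|_{\W^u(x)})\circ\Pi_x.
\]
By Corollary \ref{cor:leafwise} this is continuous in $x$ and has kernel $E^{cs}_x$. Likewise $\xi^-$ is $C^1$ with kernel $E^{cu}$. So $D\xi$ has kernel $E^c$ and rank $2n$.
\end{proof}

Regard $S$ as the unit sphere in $\R^{n+1}$, with volume form $\omega$. On pairs $(\zeta,\eta)$ of distinct points of $S$, the volume form
\[
\Omega=|\zeta-\eta|^{-2n}\,\omega(\zeta)\wedge\omega(\eta)
\]
is invariant under all M\"obius transformations. The manifold $M$ is orientable and $f$ is homotopic to the identity, so we may regard $m$ as an $f$-invariant volume form. Define a vector field $Z$ on $\tM$ by
\begin{equation}\label{eq:Z}
\iota_Zm=\xi^*\Omega.
\end{equation}
By Lemma \ref{lem:C1}, $Z$ is continuous, vanishes nowhere and spans $E^c$. Both $m$ and $\xi^*\Omega$ are invariant under $\Gamma$ and under $f$, the latter because $\xi\circ f=\xi$. So $Z$ descends to $M$, and $Df(Z)=Z\circ f$.

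\begin{prop}[Journ\'e \cite{J}]\label{prop:J}
Suppose two transverse continuous foliations of complementary dimensions have uniformly $C^\infty$ leaves. A function that is uniformly $C^\infty$ along both is $C^\infty$.
\end{prop}

\begin{lemma}\label{lem:smooth}
The map $\xi$ and the vector field $Z$ are $C^\infty$.
\end{lemma}

\begin{proof}
Invariance of $Z$ gives $\|Df^k|_{E^c}\|\le\max|Z|/\min|Z|$ for all $k\in\Z$. By Proposition \ref{prop:HPS}(3), $\W^{cs}$ has uniformly $C^\infty$ leaves. The map $\xi^+$ is constant along $\W^{cs}$ and uniformly $C^\infty$ along $\W^u$, so it is $C^\infty$ by Proposition \ref{prop:J}. The same holds for $\xi^-$, and then for $Z$ by \eqref{eq:Z}.
\end{proof}

\section{Proof of Theorem \ref{thm:rigid}}\label{sec:flow}

Let $\varphi_t$ be the flow of $Z$. It is $C^\infty$ and its orbits are the center leaves. It preserves $m$, because
\[
\mathcal L_Zm=d\,\iota_Zm=\xi^*d\Omega=0.
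\]

We next construct the orbit equivalence. Identify oriented geodesics in $\HH$ with their pairs of endpoints. For such a geodesic $\gamma$ and $p\in\HH$, let $Q(\gamma,p)$ be the unit tangent vector of $\gamma$ at the point nearest to $p$. The map $Q$ is smooth and equivariant, so
\[
\hat h(x)=Q(\xi(x),\pi(x))
\]
descends to a $C^\infty$ map of $M$. It is uniformly close to the identity, because $h(x)$ is tangent to $\xi(x)$ and close to $x$.

The endpoints of $\hat h(x)$ are $\xi(x)$, so $\ker D\hat h\subset\ker D\xi=E^c$. For a unit vector $w\in E^c_x$ we have $D\xi(w)=0$, and hence
\[
D\hat h(w)=\partial_pQ(\xi(x),\pi(x))\,D\pi(w).
\]
The right side involves no derivative of $\xi$. For $f=\psi_1$ and $h=\mathrm{id}$ it is, up to sign, the geodesic vector field. By Proposition \ref{prop:HPS}(1),(2) and compactness, it is nonzero when $f$ is $C^1$-close to $\psi_1$. Thus $\hat h$ is a local diffeomorphism of the closed manifold $M$. It has degree one, so it is a diffeomorphism. By construction it carries the orbits of $\varphi_t$ onto those of $\psi_t$.

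In particular $\varphi_t$ is smoothly conjugate to a time change of $\psi_t$ or of $\psi_{-t}$. Since $f$ fixes each center leaf in $\tM$, there is a unique function $T$ on $\tM$ with $f(x)=\varphi_{T(x)}(x)$, and $T$ is continuous and $\Gamma$-invariant. As $f$ preserves $Z$, it commutes with $\varphi_t$, so $T$ is constant on orbits. The geodesic flow has a dense orbit in $M$, hence so does $\varphi_t$. Therefore $T$ is a constant, and $T\ne0$ because $f\neq\mathrm{id}$. Replacing $Z$ by $TZ$ gives $f=\varphi_1$. Finally, $\hat h(\varphi_1x)$ is close to $\psi_1(\hat h(x))$ in $\tM$, so $\hat h$ respects the orientation of orbits. \qed

\section{Proofs of Theorems \ref{thm:qc} and \ref{thm:main}}\label{sec:exponents}

We no longer assume that $f$ is uniformly quasiconformal. The invariance principle will give invariant probability measures on the projective spaces $\PP E^u_x$. We show that they are nearly round, which forces the maps $A^k_x$ to be nearly conformal.

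\subsection{Holonomies and the invariance principle}
For nearby $x,y$ let $I_{xy}:E^u_x\to E^u_y$ be parallel transport in $M$ followed by orthogonal projection. The \emph{stable and unstable holonomies} of $Df|_{E^u}$ are
\begin{equation}\label{eq:hol}
H^{*}_{xy}=\lim\,(A^k_y)^{-1}\circ I_{f^kx\,f^ky}\circ A^k_x,\qquad y\in\W^*_{\loc}(x),
\end{equation}
where $k\to+\infty$ if $*=s$ and $k\to-\infty$ if $*=u$. We repeat the standard proof of convergence \cite[Proposition 4.2]{KS13} in order to keep track of the dependence on $f$.

\begin{lemma}\label{lem:hol}
For $f$ in a $C^2$-neighborhood of $\psi_1$, the limits \eqref{eq:hol} exist and are jointly continuous in $(f,x,y)$.
\end{lemma}

\begin{proof}
The bundle $E^u$ is H\"older continuous. The exponent $\beta>0$ can be taken uniform on a $C^1$-neighborhood of $\psi_1$, and the constant uniform on a $C^2$-neighborhood \cite{Br}. Choose $\varepsilon>0$ with $\theta=e^{2\varepsilon-\beta(a-\varepsilon)}<1$, and shrink the neighborhood so that
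\begin{equation}\label{eq:bunch}
\|Df|_{E^u}\|\le e^{a+\varepsilon},\qquad \|Df^{-1}|_{E^u}\|\le e^{-a+\varepsilon},\qquad \|Df|_{E^s}\|\le e^{-a+\varepsilon}.
\end{equation}
Let $*=s$, $x_k=f^kx$ and $y_k=f^ky$. Consecutive terms in \eqref{eq:hol} differ by
\[
(A^k_y)^{-1}\bigl[(A^1_{y_k})^{-1}I_{x_{k+1}y_{k+1}}A^1_{x_k}-I_{x_ky_k}\bigr]A^k_x.
\]
The bracket is $O(d(x_k,y_k)^\beta)$, so the difference is $O(\theta^k)$, uniformly in $(f,x,y)$. Each term is continuous in $(f,x,y)$, hence so is the limit. The case $*=u$ is the same.
\end{proof}

The inequalities \eqref{eq:bunch}, with $\theta<1$, imply that $Df|_{E^u}$ is \emph{fiber bunched} in the sense of \cite{ASV,KS13}. An \emph{$su$-path} is a finite sequence of points, each in the local stable or unstable leaf of the previous one. Its \emph{holonomy} is the composition of the corresponding maps \eqref{eq:hol}. We call $f$ \emph{accessible} if every pair of points of $M$ is joined by an $su$-path.

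\begin{prop}[{\cite[Theorems B and C]{ASV}}]\label{prop:ASV}
Let $f$ be a $C^2$ accessible volume-preserving partially hyperbolic diffeomorphism with one-dimensional center. Consider a H\"older fiber bunched linear cocycle over $f$ on a bundle $E$, whose extremal Lyapunov exponents agree almost everywhere. Then there is a weak-$*$ continuous family of probability measures $\mu_x$ on $\PP E_x$, $x\in M$, that is invariant under the cocycle and under its stable and unstable holonomies.
\end{prop}

The cited theorems give a continuous holonomy-invariant disintegration of any invariant measure on $\PP E$ that projects to the volume. Such a measure exists by averaging. Its disintegration is invariant under the cocycle almost everywhere, and hence everywhere by continuity. The center bunching required in \cite{ASV} is automatic when $\dim E^c=1$.

\subsection{Paths with prescribed holonomy}
Identify the positively oriented orthonormal frames $(v,e_1,\dots,e_n)$ of $\HH$ with the elements of $G=SO_0(n+1,1)$. A frame gives a point $v\in\tM$ and a basis of $E^u_{0,v}\cong v^\perp$. Parallel transport of the frame along the geodesic of $v$ is right multiplication by a one-parameter subgroup $\alpha_t$. The horospherical subgroups $N^s$ and $N^u$ consist of those $q\in G$ with $\alpha_{-t}q\alpha_t\to1$ as $t\to+\infty$ and $t\to-\infty$ respectively. They are connected, and together they generate $G$.

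If $q\in N^s$, then the frames $g\alpha_t$ and $gq\alpha_t$ approach each other as $t\to+\infty$. Hence the first vectors of $g$ and $gq$ lie in one leaf of $\W^s_0$, and by \eqref{eq:hol} the stable holonomy of $\psi_1$ takes the basis $g$ to the basis $gq$. The same holds for $N^u$ and the unstable holonomy. So $su$-paths of $\psi_1$ carry any frame to any other. The next lemma shows that such paths persist.

\begin{lemma}\label{lem:paths}
Let $f_j\to\psi_1$ in $C^2$, and let $x_j\to x$ and $z_j\to z$ in $\tM$. Let $g,g'$ be frames with first vectors $x,z$. For all large $j$ there are $su$-paths of $f_j$ from $x_j$ to $z_j$, whose holonomies converge to the isometry $E^u_{0,x}\to E^u_{0,z}$ taking the basis $g$ to the basis $g'$.
\end{lemma}

\begin{proof}
Let $U^s\subset N^s$ and $U^u\subset N^u$ be small open neighborhoods of the identity. The images of the multiplication maps $(U^s\times U^u)^\ell\to G$, $\ell\ge1$, cover $G$. By Sard's theorem one of these maps is a submersion at some point. This property is kept when further factors are appended. So for some $\ell$ there is a word $p=(p_1,\dots,p_{2\ell})$ with $gp_1\cdots p_{2\ell}=g'$ at which multiplication is a submersion.

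For a word $q$ let $v_i(q)$ be the first vector of $gq_1\cdots q_i$. Then $v_{2\ell}$ is a submersion at $p$. Choose a closed disc $D$ through $p$ that $v_{2\ell}$ maps diffeomorphically onto a closed coordinate ball centered at $z$. For $q\in D$ and large $j$, define an $su$-path of $f_j$ by $y^j_0(q)=x_j$ and
\[
\{y^j_i(q)\}=
\begin{cases}
\W^s_{f_j,\loc}(y^j_{i-1}(q))\cap\W^{cu}_{0,\loc}(v_i(q)),& i\text{ odd},\\[2pt]
\W^u_{f_j,\loc}(y^j_{i-1}(q))\cap\W^{cs}_{0,\loc}(v_i(q)),& i\text{ even}.
\end{cases}
\]
By transversality and Proposition \ref{prop:HPS}(1), the maps $y^j_i$ are well defined and continuous on $D$, and converge uniformly to $v_i$ as $j\to\infty$.

Identify $D$ with the coordinate ball by means of $v_{2\ell}$. For large $j$ the map $q\mapsto q-y^j_{2\ell}(q)+z_j$ sends the ball into itself, and it converges uniformly to the center. Brouwer's theorem gives $q^j\in D$ with $y^j_{2\ell}(q^j)=z_j$ and $q^j\to p$. The corresponding paths converge to the path $(v_i(p))_i$ of $\psi_1$. By Lemma \ref{lem:hol} their holonomies converge to its holonomy, which takes $g$ to $g'$.
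\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{thm:qc}]
Suppose the theorem fails. Then there are volume-preserving $f_j\to\psi_1$ in $C^2$ with $\lambda^u_+(f_j)=\lambda^u_-(f_j)$, points $x_j\in M$, and integers $k_j\ge1$, such that $A_j=Df_j^{k_j}|_{E^u_{x_j}}$ has distortion greater than $2$. Take $k_j$ minimal. Distortion is submultiplicative, and the distortion of $Df_j|_{E^u}$ tends uniformly to $1$, so $K(A_j)\to2$. Put $z_j=f_j^{k_j}(x_j)$. After passing to a subsequence, $x_j\to x$, $z_j\to z$, and $A_j/\|A_j\|$ converges to an isomorphism $A:E^u_{0,x}\to E^u_{0,z}$ with $K(A)=2$.

For large $j$ the map $f_j$ is accessible. Otherwise, for infinitely many $j$ we could choose a pair of points not joined by an $su$-path of $f_j$, and a convergent subsequence of these pairs would contradict Lemma \ref{lem:paths}. By the subadditive ergodic theorem, $\lambda^u_\pm(f_j)$ are the integrals of the largest and smallest pointwise exponents on $E^u$, so these agree almost everywhere. Proposition \ref{prop:ASV} therefore gives an invariant family of measures $\mu^j$ for $Df_j|_{E^u}$.

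Let $R$ be any rotation of $E^u_{0,x}$. By Lemma \ref{lem:paths} there are $su$-loops of $f_j$ at $x_j$ whose holonomies converge to $R$. These holonomies preserve $\mu^j_{x_j}$, so every accumulation point of the sequence $\mu^j_{x_j}$ is $R$-invariant. Hence $\mu^j_{x_j}$ converges to the unique rotation-invariant probability measure $\sigma_x$ on $\PP E^u_{0,x}$. In the same way $\mu^j_{z_j}\to\sigma_z$.

Since $(A_j)_*\mu^j_{x_j}=\mu^j_{z_j}$, we obtain $A_*\sigma_x=\sigma_z$. The Jacobian of the projective action of $A$ at the line through a unit vector $w$ is $|\det A|\,|Aw|^{-n}$. So $|Aw|$ is constant on the unit sphere, contradicting $K(A)=2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorem \ref{thm:qc} and its stable counterpart, $f$ is uniformly quasiconformal. Now apply Theorem \ref{thm:rigid}.
\end{proof}

\begin{rema}
The converse of Theorem \ref{thm:main} is elementary; compare \cite[Lemma 1.1]{F05}. Suppose $f=\varphi_1$, where $\varphi_t$ is smoothly orbit equivalent to $\psi_t$. The generator of $\varphi_t$ is $f$-invariant and nowhere zero, so it spans $E^c$. The derivative of the orbit equivalence gives a continuous isomorphism $TM/E^c\to TM/E^c_0$ which intertwines $Df^k_x$ with $D\psi_{t(x,k)}$, where $t(x,k)\to\pm\infty$ as $k\to\pm\infty$. It therefore matches $E^u$ with $E^u_0$ and $E^s$ with $E^s_0$. So $f$ is uniformly quasiconformal, and its extremal exponents on each of $E^u$ and $E^s$ agree.
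\end{rema}

\begin{thebibliography}{99}

\bibitem{ASV} A.~Avila, J.~Santamaria and M.~Viana, \emph{Holonomy invariance: rough regularity and applications to Lyapunov exponents}, Ast\'erisque 358 (2013), 13--74.

\bibitem{AVW} A.~Avila, M.~Viana and A.~Wilkinson, \emph{Absolute continuity, Lyapunov exponents and rigidity I: geodesic flows}, J. Eur. Math. Soc. 17 (2015), 1435--1462.

\bibitem{Br} M.~Brin, \emph{H\"older continuity of invariant distributions}, appendix to L.~Barreira and Ya.~Pesin, \emph{Lectures on Lyapunov exponents and smooth ergodic theory}, Proc. Sympos. Pure Math. 69, Amer. Math. Soc., 2001.

\bibitem{BK} M.~Brin and H.~Karcher, \emph{Frame flows on manifolds with pinched negative curvature}, Compositio Math. 52 (1984), 275--297.

\bibitem{BP} M.~Brin and Ya.~Pesin, \emph{Partially hyperbolic dynamical systems}, Izv. Akad. Nauk SSSR Ser. Mat. 38 (1974), 170--212.

\bibitem{Bu1} C.~Butler, \emph{Rigidity of equality of Lyapunov exponents for geodesic flows}, arXiv:1501.05997.

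\bibitem{Bu2} C.~Butler, \emph{Characterizing symmetric spaces by their Lyapunov spectra}, arXiv:1709.08066.

\bibitem{BX} C.~Butler and D.~Xu, \emph{Uniformly quasiconformal partially hyperbolic systems}, arXiv:1601.07485.

\bibitem{F05} Y.~Fang, \emph{On orbit equivalence of quasiconformal Anosov flows}, arXiv:math/0503192.

\bibitem{F07} Y.~Fang, \emph{On the rigidity of quasiconformal Anosov flows}, Ergodic Theory Dynam. Systems 27 (2007), 1773--1802.

\bibitem{F14} Y.~Fang, \emph{Quasiconformal Anosov flows and quasisymmetric rigidity of Hamenst\"adt distances}, Discrete Contin. Dyn. Syst. 34 (2014), 3471--3483.

\bibitem{GKS} A.~Gogolev, B.~Kalinin and V.~Sadovskaya, \emph{Center foliation rigidity for partially hyperbolic toral diffeomorphisms}, arXiv:1908.03177.

\bibitem{GPS} M.~Grayson, C.~Pugh and M.~Shub, \emph{Stably ergodic diffeomorphisms}, Ann. of Math. 140 (1994), 295--329.

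\bibitem{HPS} M.~Hirsch, C.~Pugh and M.~Shub, \emph{Invariant manifolds}, Lecture Notes in Math. 583, Springer, 1977.

\bibitem{J} J.-L.~Journ\'e, \emph{A regularity lemma for functions of several variables}, Rev. Mat. Iberoamericana 4 (1988), 187--193.

\bibitem{KS03} B.~Kalinin and V.~Sadovskaya, \emph{On local and global rigidity of quasi-conformal Anosov diffeomorphisms}, J. Inst. Math. Jussieu 2 (2003), 567--582.

\bibitem{KS13} B.~Kalinin and V.~Sadovskaya, \emph{Cocycles with one exponent over partially hyperbolic systems}, Geom. Dedicata 167 (2013), 167--188.

\bibitem{Kan} M.~Kanai, \emph{Differential-geometric studies on dynamics of geodesic and frame flows}, Japan. J. Math. 19 (1993), 1--30.

\bibitem{KK} A.~Katok and A.~Kononenko, \emph{Cocycles' stability for partially hyperbolic systems}, Math. Res. Lett. 3 (1996), 191--210.

\bibitem{Mo} G.~D.~Mostow, \emph{Quasi-conformal mappings in $n$-space and the rigidity of hyperbolic space forms}, Publ. Math. IH\'ES 34 (1968), 53--104.

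\bibitem{PSW} C.~Pugh, M.~Shub and A.~Wilkinson, \emph{H\"older foliations}, Duke Math. J. 86 (1997), 517--546.

\bibitem{S05} V.~Sadovskaya, \emph{On uniformly quasiconformal Anosov systems}, Math. Res. Lett. 12 (2005), 425--441.

\bibitem{Tu} P.~Tukia, \emph{Differentiability and rigidity of M\"obius groups}, Invent. Math. 82 (1985), 557--578.

\bibitem{V} J.~V\"ais\"al\"a, \emph{Lectures on $n$-dimensional quasiconformal mappings}, Lecture Notes in Math. 229, Springer, 1971.

\end{thebibliography}

\end{document}
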